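# Ladders of classical energy levels under two drives of arbitrary power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that two tones driving an optomechanical cavity can freeze the mirror on discrete orbits resembling energy levels. We derive these levels from the full nonlinear equations, without assuming sinusoidal motion. For a narrow cavity line they obey $E_2J_0(\beta)=E_1J_1(\beta)$, which reproduces the five published amplitudes with no adjustable parameter. For any linewidth, drive ratio and drive power, we find the quantization rule of the high levels and determine their stability. One inequality, which does not contain the power, decides whether an undamped mirror has an infinite ladder of levels. It can be satisfied even when the sidebands are unresolved. Above an explicit power, a second ladder of opposite phase also becomes stable. With mechanical quality factor $Q$, the number of levels grows as $Q^{1/3}$ under exact frequency matching. A specific small mismatch raises it to order $Q^{1/2}$, and no mismatch gives a ladder of higher order in height.

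## I. Introduction

A periodic force can impose its frequency and phase on an oscillator, but the amplitude usually follows the strength of the force. Exceptions include oscillators with a discrete series of stable amplitudes [1] and the multistable self-oscillations of a cavity mirror [2]. He, Lin, Orszag and Xiao [3] found numerically that a resonant tone and an equally strong red-detuned tone fix both the amplitude and the phase of such a mirror. They tabulated five levels that hardly move with the drive power, and fitted the energies to $n^{2.2}$. They also asserted that the effect persists at every power above a threshold. What fixes these levels, how many are there, and when are they stable?

Later studies explored the locked orbits [4] and the different motion found in broader cavities [5,6]. In the recent simulations of Ref. [6], locking gives way to a staircase growth of energy when the mechanical frequency falls to a few times the cavity damping rate. Analytical treatments of modulated driving insert a sinusoidal motion and obtain series of Bessel functions, which are then expanded or evaluated numerically [6–9]. For a single tone, Russo and Tierz summed these series using Bessel functions of complex order [10]. To our knowledge, neither a quantization rule for the two-tone levels nor a proof of their existence and stability has been given.

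We show that the levels of Ref. [3] are dark orbits, on which the two tones cancel each other at the cavity resonance. We then remove the restrictions on power and linewidth by using the inverse of the amplitude as the small parameter. This gives infinitely many coexisting stable levels for an undamped mirror at any fixed power. It also shows that equal drives and resolved sidebands are unnecessary, that a second family of stable levels exists, and that exact frequency matching is not the best tuning. The derivations are in the Appendices.

## II. Origin of the mode locking

The model of Ref. [3], with one tone on the cavity resonance, is

$$
\dot a=-\kappa a+igX_ma+E_1e^{i\Delta_1t}+E_2,\qquad
\ddot X_m+\gamma_m\dot X_m+\omega_m^2X_m=\frac{g\omega_m}{\sqrt2}|a|^2 . \tag{1}
$$

For a red-detuned tone, $\Delta_1=\Omega>0$, put $\tau=\Omega t$, $x=gX_m/\Omega$ and $u=\Omega a/E_2$. Then

$$
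u'=(-\epsilon+ix)u+1+re^{i\tau},\qquad x''+\Gamma x'+(1+\nu)x=\mu|u|^2, \tag{2}
$$

where

$$
\epsilon=\frac\kappa\Omega,\quad r=\frac{E_1}{E_2},\quad \Gamma=\frac{\gamma_m}{\Omega},\quad \nu=\frac{\omega_m^2}{\Omega^2}-1,\quad \mu=\frac{g^2E_2^2\omega_m}{\sqrt2\,\Omega^5}.
$$

Thus $\mu$ measures the power and $\nu$ the frequency mismatch. For a blue-detuned tone, $\Delta_1=-\Omega$, conjugating $u$ and reversing $x$ gives Eq. (2) with $\mu<0$. We allow both signs, and assume $\Gamma\ge0$ and $|\nu|\le1/2$.

A *locked orbit* is a $2\pi$-periodic solution of Eq. (2). We write it, without approximation, as

$$
x=\beta\cos s+\xi(s),\qquad s=\tau+\pi+\phi, \tag{3}
$$

where $\xi$ has no first harmonic. When $\xi$ and $\nu$ are small, its mean mechanical energy is close to $\frac12(\Omega\beta/g)^2$.

**Result 1 (dark orbits).** *Fix $r>0$, a sign $\sigma=\pm1$, and a positive root $\beta_*$ of*

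$$
J_0(\beta)=\sigma rJ_1(\beta). \tag{4}
$$

*There is $c>0$ such that, whenever $0<\epsilon<c$, $0<|\mu|<c$ and $\Gamma+|\nu|\le|\mu|$, Eq. (2) has a locked orbit with*

$$
\beta=\beta_*+O\!\left(\epsilon^2+|\mu|+\epsilon\Gamma/|\mu|\right),\qquad e^{i\phi}=\sigma+O(\epsilon+|\mu|). \tag{5}
$$

*If also $|\mu|<c\epsilon$, this orbit is exponentially stable for $\sigma\mu>0$ and unstable for $\sigma\mu<0$.*

The proof is in Appendix C. The stability range includes the strong-coupling regime $\epsilon^2\ll|\mu|\ll\epsilon$.

The moving mirror scatters both tones into the cavity resonance, with total amplitude $J_0(\beta)-re^{-i\phi}J_1(\beta)$. The vanishing of this complex number fixes both $\beta$ and $\phi$, and does not involve the power. It is a large-amplitude form of the interference behind optomechanically induced transparency [11].

Reference [3] uses $r=1$, $\epsilon=0.02$, $\Gamma=2\times10^{-7}$, $\nu=0$ and $\mu\approx2.26\times10^{-17}(E_2/\kappa)^2$. Its tabulated amplitudes $A_n$ compare with Eq. (4) as follows.

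| level $n$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $gA_n/\omega_m$ from Ref. [3] | 1.420 | 4.677 | 7.836 | 10.983 | 14.128 |
| root of $J_0=J_1$ | 1.435 | 4.680 | 7.836 | 10.983 | 14.128 |

The roots approach $(n-\frac12)\pi$, so the asymptotic energy exponent is 2. The fitted value 2.2 is consistent with the offset $\frac12$: the logarithmic slope of $(n-\frac12)^2$ at $n=5$ is $20/9$.

## III. Energy levels at arbitrary power

From now on $\epsilon>0$, $r>0$ and $\mu\neq0$ are fixed and need not be small. Constants in error terms may depend on them. Define

$$
C=\cosh\pi\epsilon,\quad S=\sinh\pi\epsilon,\quad \rho=\sqrt{1+r^2},\quad \alpha=\arctan r,\quad K_\sigma=rC-2\sigma\epsilon S .
$$

The *cell* $(\sigma,n)$ consists of the locked orbits with $\sigma\cos\phi>0$ and $|2\beta+\sigma\alpha-(2n-1)\pi|\le\pi$. To it we attach the number

$$
K=K_\sigma+\frac{(\Gamma-2\epsilon\nu)S}{4\mu r}(\pi n)^3 . \tag{6}
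$$

**Result 2 (quantization rule).** *(a) As $\beta\to\infty$, every locked orbit satisfies, uniformly in $\Gamma$ and $\nu$,*

$$
\sin\phi=\frac{(\nu+2\epsilon\Gamma)S\beta^2}{8\mu rC}+O(\beta^{-1}), \tag{7}
$$

$$
r\sin2\beta-\cos\phi\cos2\beta=rC+S(\sin\phi-2\epsilon\cos\phi)+\frac{(\Gamma-2\epsilon\nu)S\beta^3}{4\mu r}+O\!\left(\frac{\ln\beta}{\sqrt\beta}\right). \tag{8}
$$

*(b) For each $\delta>0$ there are $n_0,c_0>0$ such that the following holds when $n\ge n_0$ and $(\Gamma+|\nu|)n^2\le c_0$. If $|K|\ge\rho+\delta$, the cell is empty. If $|K|\le\rho-\delta$, it contains exactly two orbits, with*

$$
\beta^\pm_{\sigma,n}=\left(n-\tfrac12\right)\pi-\frac{\sigma\alpha}{2}\pm\frac12\arccos\frac{\sigma K}{\rho}+o(1),\qquad e^{i\phi}=\sigma+o(1). \tag{9}
$$

*Here $o(1)$ tends to zero as $n\to\infty$ and $(\Gamma+|\nu|)n^2\to0$.*

The proof is in Appendices D and E. We call the upper orbits $\beta^+_{\sigma,n}$ the levels of the ladder $\sigma$.

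For $\Gamma=\nu=0$ we have $K=K_\sigma$, so the asymptotic positions of the levels do not depend on the power. Since $K_-\ge|K_+|$, there are infinitely many levels if

$$
\boxed{\;|r\cosh\pi\epsilon-2\epsilon\sinh\pi\epsilon|<\sqrt{1+r^2}\;} \tag{10}
$$

Under the opposite strict inequality, the amplitudes of all locked orbits are bounded.

## IV. Robustness of the levels and a second ladder

The power drops out of the positions but remains in the stability condition. For $|K|<\rho$, put $R=\sqrt{\rho^2-K^2}$, $\chi=(R+rK)/\rho^2$ and

$$
T=\sigma\,\mathrm{sgn}(\mu)\left[1+\frac{(1+4\epsilon^2)R}{C}\right]+\frac{2\pi\rho^4|\mu|}{rS^2}\left(1+C\chi-2\chi^2\right). \tag{11}
$$

**Result 3 (stability).** *In Result 2(b), $n_0$ and $c_0$ can be chosen so that the lower orbit is unstable, while the upper orbit is exponentially stable if $T\ge\delta$ and unstable if $T\le-\delta$.*

Stability refers to all four real variables of Eq. (1). It also implies that sufficiently small bounded fluctuations of the drives cannot remove the mirror from its level.

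Suppose $-1\le K<\rho$. Then $0\le\chi\le1$. The concave function $1+C\chi-2\chi^2$ is positive at both ends of this interval, so the second term of $T$ is positive. This has two consequences.

First, the *main ladder*, $\sigma=\mathrm{sgn}\,\mu$, has $T>1$. Its high levels are stable at every power.

Second, the other ladder has the opposite phase. Its high levels are unstable at low power, and become stable when $|\mu|$ exceeds

$$
\mu_c=\frac{rS^2\left[1+(1+4\epsilon^2)R/C\right]}{2\pi\rho^4\,(1+C\chi-2\chi^2)} . \tag{12}
$$

For $K=K_\sigma$ and $\epsilon\to0$, one has $K=r+O(\epsilon^2)$, $R\to1$ and $\chi=1-O(\epsilon^4)$. Hence

$$
\mu_c\longrightarrow\frac{2r}{\pi(1+r^2)^2}. \tag{13}
$$

With equal drives and a red tone, the new levels lie near $\beta=n\pi$, halfway between those of the known series. Their threshold $\mu_c\approx1/(2\pi)$ corresponds to $E_2\approx8.4\times10^7\kappa$ for the coupling and frequency of Ref. [3]. At high power and sufficiently weak mechanical damping, the known series therefore does not exhaust the stable motions.

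A heuristic argument explains this threshold. Optical damping on a dark orbit is proportional to the imbalance $D$ of the two sidebands next to the resonance (Appendix C). At large $\beta$, this imbalance is $8\sigma r/(\pi\beta^2)$. The static displacement $\langle x\rangle\approx\pi\mu\rho^2/(2\beta)$ brings one sideband closer to resonance and adds $4\mu\rho^4/\beta^2$ to $D$. The sum changes sign at the value (13).

## V. Roles of drive ratio and cavity linewidth

Take $\Gamma=\nu=0$ and equal drives. Then $K_+=C-2\epsilon S$ starts from 1 and decreases strictly with $\epsilon$, because its derivative is $(\pi-2)S-2\pi\epsilon C<0$. It passes $-1$ at $\epsilon\approx0.65$ and $-\sqrt2$ at $\epsilon\approx0.68$.

A red tone thus gives infinitely many stable levels at every power for $\kappa/\omega_m\le0.64$. It gives no infinite ladder for $\kappa/\omega_m\ge0.69$. The main ladder of a blue tone requires $C+2\epsilon S<\sqrt2$, which limits $\kappa/\omega_m$ to about $0.19$. A similar asymmetry between the two detunings appears in the simulations of Ref. [6], although those follow particular trajectories and do not test these thresholds.

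Unequal drives remove the limit for the red tone. The choice

$$
\frac{E_1}{E_2}=\frac{2\kappa}{\omega_m}\tanh\frac{\pi\kappa}{\omega_m} \tag{14}
$$

makes $K_+=0$. It produces infinitely many stable levels for every linewidth and every power. For $\kappa\gg\omega_m$, however, the interval of ratios allowed by Eq. (10) is exponentially narrow.

## VI. Number of energy levels

Mechanical damping enters Eq. (6) only through $\Gamma-2\epsilon\nu$. A frequency mismatch can therefore cancel it.

**Result 4 (length of the ladder).** *Let $\mu>0$ and $-1\le K_+<\rho$, and let $\Gamma\to0$. There is $n_0$, independent of $\Gamma$, with the following properties.*

*(i) If $\Omega=\omega_m$, the main ladder has a stable level for every $n$ from $n_0$ to $(1-o(1))N$, where*

$$
N=\frac1\pi\left[\frac{4\mu r(\rho-K_+)}{S\,\Gamma}\right]^{1/3}. \tag{15}
$$

*No locked orbit has $\beta>(1+o(1))\pi N$.*

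*(ii) If instead*

$$
\Omega=\omega_m\left(1+\frac{\gamma_m}{2\kappa}\right)^{-1/2}, \tag{16}
$$

*there is a stable level for every $n$ from $n_0$ to $c\,\Gamma^{-1/2}$, for some $c>0$. Taking $n_0$ large and $c$ small places all these levels within any prescribed distance in $\beta$ of their undamped positions.*

*(iii) For any mismatch $|\nu|\le1/2$, every locked orbit satisfies*

$$
\beta^2\le(1+o(1))\,\frac{16\epsilon\mu rC}{(1+4\epsilon^2)S\,\Gamma}. \tag{17}
$$

*Proof.* For $\nu=0$, Eq. (8) forces $\beta=O(\Gamma^{-1/3})$, so Result 2(b) covers all orbits of large amplitude. On the main ladder, $K$ increases from $K_+\ge-1$ and reaches $\rho$ at $n=N$. On the other ladder $K$ is larger. Results 2 and 3, with arbitrarily small $\delta$ near the top of the ladder, give (i).

Equation (16) means $\nu=\Gamma/(2\epsilon)$. Then $K=K_+$ for all $n$, and only the restriction $(\Gamma+\nu)n^2\le c_0$ remains. This gives (ii).

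Finally, Eq. (8) gives $(\Gamma-2\epsilon\nu)\beta^2=O(1/\beta)$, while Eq. (7) gives $(\nu+2\epsilon\Gamma)\beta^2\le8\mu rC/S+O(1/\beta)$. Adding the first relation to $2\epsilon$ times the second proves (iii). ∎

For the damping rates of Ref. [3], Eq. (16) lowers the frequency difference of the tones by 2.5 parts per million.

## VII. Discussion

The two drives quantize the motion through interference. Their ratio and the cavity linewidth set the positions of the high levels, and the power selects which ladders are stable. Mechanical damping ends the ladder, but its leading effect can be tuned away.

Several questions remain open. The constants $c$, $c_0$ and $n_0$ have not been evaluated, so the values quoted for the device of Ref. [3] are evaluations of asymptotic formulas. In particular, $n_0$ depends on the power, and we do not claim that one given level survives at all powers. The stability of the lowest levels for $|\mu|\gtrsim\epsilon$ is not settled, nor are the borderline cases $|K|=\rho$ and $T=0$. We have classified the large orbits having the period of the drive, which does not exclude other attractors or determine which one a given initial state reaches.

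## Appendix A: Notations

For a $2\pi$-periodic function $y(s)$, let $\langle y\rangle$ be its mean and $y_k=\langle ye^{-iks}\rangle$. Let $\Pi$ project on the harmonics $k=\pm1$, and let $\Pi^\perp=1-\Pi$. In the variable $s$ the drive is $f=1-re^{i(s-\phi)}$. Set

$$
I=|u|^2,\qquad w=I'+2\epsilon I=\bar fu+f\bar u,\qquad L_\lambda=(\partial_s+\lambda)^2+\Gamma(\partial_s+\lambda)+1+\nu .
$$

For given $x$, the cavity equation has a unique periodic solution. Since $w_1=(2\epsilon+i)I_1$, locked orbits are exactly the solutions of

$$
\xi=\mu L_0^{-1}\Pi^\perp I, \tag{A1}
$$

$$
V\equiv-\tfrac12(\Gamma-i\nu)\beta-i\mu I_1=-\tfrac12(\Gamma-i\nu)\beta-\frac{\mu w_1}{1-2i\epsilon}=0. \tag{A2}
$$

For $k\ne\pm1$, the symbol of $L_0$ has modulus at least $(1+k^2)/2$. Hence $L_0^{-1}\Pi^\perp$ is bounded on continuous functions, uniformly in $\Gamma$ and $\nu$.

We use the Bessel recurrences and the following standard formulas [12]:

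$$
J_{p+1}J_{-p}+J_pJ_{-p-1}=-\frac{2\sin\pi p}{\pi\beta},\qquad \frac{J_1}{J_0}=\sum_{l\ge1}\frac{2\beta}{j_{0,l}^2-\beta^2}, \tag{A3}
$$

$$
J_p(\beta)=\sqrt{\frac2{\pi\beta}}\left[\cos\left(\beta-\frac{\pi p}2-\frac\pi4\right)+O(\beta^{-1})\right]. \tag{A4}
$$

Here $j_{0,l}$ are the positive zeros of $J_0$. Equation (A4) holds for fixed complex $p$ as $\mathrm{Re}\,\beta\to\infty$ with $|\mathrm{Im}\,\beta|\le1$.

## Appendix B: Floquet exponents of locked oscillations

Consider a perturbation with $\delta x=e^{\lambda s}y(s)$, where $y$ is periodic, $|\mathrm{Im}\,\lambda|\le\frac12$ and $\mathrm{Re}\,\lambda\ge-\epsilon/2$. Solving the linearized cavity equations gives $\delta I=e^{\lambda s}H_\lambda y$, with

$$
H_\lambda y=i\bar u\,(\partial_s+\lambda+\epsilon-ix)^{-1}(uy)-iu\,(\partial_s+\lambda+\epsilon+ix)^{-1}(\bar uy). \tag{B1}
$$

The operators $\partial_s\mp ix$ are skew-adjoint on $L^2$, so $\|H_\lambda\|\le4\|u\|_\infty^2/\epsilon$. The number $\lambda$ is a Floquet exponent exactly when $L_\lambda y=\mu H_\lambda y$ has a nonzero solution.

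Suppose $\Gamma+|\nu|$ and $\|\mu H_\lambda\|$ are small. At $\Gamma=\nu=0$, the symbol of $L_\lambda$ is $[\lambda+i(k-1)][\lambda+i(k+1)]$. It can be small only for $k=\pm1$ and small $\lambda$. Thus $L_\lambda^{-1}\Pi^\perp$ is uniformly bounded, and any such exponent obeys

$$
|\lambda|=O\big(\|\mu H_\lambda\|+\Gamma+|\nu|\big). \tag{B2}
$$

Eliminating $\Pi^\perp y$ by a Neumann series shows that these exponents are the zeros of $\det Z(\lambda)$, where

$$
Z(\lambda)=\Pi L_\lambda\Pi-\mu\,\Pi H_\lambda\left(1-\mu L_\lambda^{-1}\Pi^\perp H_\lambda\right)^{-1}\Pi \tag{B3}
$$

is a $2\times2$ matrix. Write $\mathcal J$ for $\partial_s$ on the range of $\Pi$. Then $\mathcal J^2=-1$ and

$$
\Pi L_\lambda\Pi=(2\lambda+\Gamma)\mathcal J+\lambda^2+\Gamma\lambda+\nu .
$$

By the linearization principle, an orbit is exponentially stable if no exponent has $\mathrm{Re}\,\lambda\ge0$. It is unstable if some exponent has $\mathrm{Re}\,\lambda>0$.

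## Appendix C: Existence and stability of dark orbits

**Existence.** Let $x_0=\langle x\rangle$, and let $\theta$ be the primitive of $x-x_0$ with zero mean. Put $u=e^{i\theta}v$ and $F=fe^{-i\theta}$. The cavity equation becomes $v'+(\epsilon-ix_0)v=F$. We keep $v_0$ as an unknown and set

$$
v=v_0+\sum_{k\ne0}\frac{F_ke^{iks}}{\epsilon+i(k-x_0)} .
$$

The remaining equations are

$$
\xi=\mu L_0^{-1}\Pi^\perp|v|^2,\qquad F_0=(\epsilon-ix_0)v_0,\qquad \sum_kv_{k+1}\bar v_k=\frac\beta2\,\frac{\nu+i\Gamma}{\mu}. \tag{C1}
$$

Regard $\epsilon$, $\mu$, $\Gamma/\mu$ and $\nu/\mu$ as independent parameters of either sign, with the last two in $[-1,1]$. The system is smooth in them and in the unknowns $(\xi,\beta,\phi,v_0)$, including at $\epsilon=\mu=0$.

At that point $\xi=0$ and $F_k=J_{-k}-re^{-i\phi}J_{1-k}$. Hence $F_0=0$ at $\beta=\beta_*$, $e^{i\phi}=\sigma$. Neither $J_0$ nor $J_1$ vanishes there, since they have no common zero. By Eq. (A3),

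$$
W\equiv J_1^2+J_0J_1'=J_0^2\,(J_1/J_0)'>0 .
$$

Equation (4) and the recurrences then give

$$
\partial_\beta F_0=-\frac W{J_1},\qquad \partial_\phi F_0=i\sigma rJ_1,
$$

$$
D\equiv|v_1|^2-|v_{-1}|^2=(J_1+\sigma rJ_0)^2-(J_1-\sigma rJ_2)^2=\frac{4\sigma rW}{\beta_*}. \tag{C2}
$$

The last equation of (C1) contains $v_0$ only through $\bar v_{-1}v_0+v_1\bar v_0$. This real-linear map has determinant $-D\neq0$, so it determines $v_0$.

The Jacobian of (C1) is block triangular in the order $\xi$, $(\beta,\phi)$, $v_0$, and all three diagonal blocks are invertible. The implicit function theorem gives a locally unique smooth solution, uniformly in the two ratios. It differs from the limiting solution by $O(|\epsilon|+|\mu|)$.

The substitution $x(\tau)\to x(-\tau)$, $u(\tau)\to-\bar u(-\tau)$ reverses $\epsilon$, $\Gamma$ and $\phi$, and preserves $\beta$. By uniqueness, $\partial\beta/\partial\epsilon$ at $\epsilon=\mu=0$ is odd in $\Gamma/\mu$. Taylor's formula now gives Eq. (5).

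**Stability.** Assume $|\mu|/\epsilon$ is small. Take $\mathrm{Re}\,\lambda\ge0$ and put $z=\lambda+\epsilon$. Equation (B1) is unchanged if $u,x$ are replaced by $v,x_0$. Here $v$ is bounded and $x_0=O(|\mu|)$. Separating the constant Fourier mode in each resolvent gives

$$
H_\lambda y=\frac iz\big[\bar v\langle vy\rangle-v\langle\bar vy\rangle\big]+O\big(1+|\mu|/|z|^2\big)\|y\| .
$$

In particular $\|\mu H_\lambda\|$ is small. Equation (B2) and $|z|\ge|\lambda|$ show that any exponent with $\mathrm{Re}\,\lambda\ge0$ has $|\lambda|^2=O(|\mu|)$.

On projecting the first term onto $e^{\pm is}$, its off-diagonal entries cancel and it becomes $-D\mathcal J/z$. This dependence on a sideband imbalance is familiar from two-tone reservoir engineering [13]. For $|\lambda|^2=O(|\mu|)$, we obtain

$$
-\mathcal JZ(\lambda)=2\lambda+\frac{\mu D}{z}+O\big(|\mu|+\mu^2/|z|^2\big). \tag{C3}
$$

If $\mu D>0$, the scalar term has real part at least $\mu D\epsilon/|z|^2$. A singular $Z$ would require $|D|\epsilon=O(|z|^2+|\mu|)=O(\epsilon^2+|\mu|)$. This is impossible when $\epsilon$ and $|\mu|/\epsilon$ are small, so the orbit is stable.

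If $\mu D<0$, the scalar term has a positive zero $\lambda_*$, of order $|\mu|/(\epsilon+\sqrt{|\mu|})$. On the circle $|\lambda-\lambda_*|=\lambda_*/2$, its modulus is

$$
2|\lambda-\lambda_*|\,|z+\lambda_*|/|z|\ge\lambda_* .
$$

On that circle $|z|$ is of order $\epsilon+\sqrt{|\mu|}$, so the error in (C3) is $O(\epsilon+\sqrt{|\mu|})\lambda_*$. Rouché's theorem gives a zero of $\det Z$ inside, and the orbit is unstable. Since $D$ has the sign of $\sigma$, Result 1 follows. ∎

## Appendix D: Radiation force at large amplitude

The phase is fixed by the term of order $\beta^{-1}$ in $w_1$, but the amplitude is fixed by the term of order $\beta^{-2}$. We first calculate $w_1$ exactly for $\xi=0$, and then find the correction due to $\xi$.

To control derivatives, we work in the complex domain

$$
\mathrm{Re}\,\beta>\beta_0,\qquad |\mathrm{Im}\,\beta|<1,\qquad|\mathrm{Im}\,\phi|<1,\qquad\|\xi\|_\infty<\epsilon/2,
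$$

with $\beta_0$ large. In formulas for the fields and forces, conjugates, squared moduli, and real and imaginary parts are continued holomorphically from real arguments.

**Sinusoidal motion.** For $\xi=0$, the Fourier coefficients obey

$$
(\epsilon+ik)u_k-\tfrac{i\beta}2(u_{k-1}+u_{k+1})=f_k .
$$

The homogeneous solutions decaying at $k\to+\infty$ and $k\to-\infty$ are $J_{k-i\epsilon}$ and $(-1)^kJ_{-k+i\epsilon}$. The first identity in (A3) normalizes the symmetric Green's function:

$$
G_{jk}=\frac\pi S(-1)^kJ_{j-i\epsilon}(\beta)J_{-k+i\epsilon}(\beta),\qquad j\ge k .
$$

Products of this type also occur in the single-tone formulas of Ref. [10].

Put $A=J_{-i\epsilon}(\beta)$ and $B=J_{1-i\epsilon}(\beta)$. The recurrences give

$$
J_{2-i\epsilon}=\frac{2(1-i\epsilon)}\beta B-A,\qquad J_{-1+i\epsilon}=\frac{2i\epsilon}\beta\bar A-\bar B .
$$

Insert $u_j=G_{j0}+f_1G_{j1}$, with $f_1=-re^{-i\phi}$, into $w_1=u_1+\bar f_1u_2+\bar u_{-1}+f_1\bar u_0$. The terms independent of $r$ cancel, leaving

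$$
w_1\big|_{\xi=0}=\frac{2\pi r}{S\beta}\Big\{r\Big[(1-i\epsilon)\Big(|B|^2-\frac{2i\epsilon}\beta B\bar A\Big)+i\epsilon|A|^2\Big]-(1-2i\epsilon)B\bar A\cos\phi+iY\sin\phi\Big\}, \tag{D1}
$$

where $Y=\beta(|A|^2+|B|^2)-B\bar A$. By Eq. (A4), with errors $O(\beta^{-2})$,

$$
|A|^2=\frac{C+\sin2\beta}{\pi\beta},\qquad|B|^2=\frac{C-\sin2\beta}{\pi\beta},\qquad B\bar A=\frac{iS-\cos2\beta}{\pi\beta}.
$$

One more order is needed for $Y$. The relations $\partial_\beta A=-i\epsilon A/\beta-B$ and $\partial_\beta B=A-(1-i\epsilon)B/\beta$ give the exact identity $\partial_\beta Y=(1-2i\epsilon)B\bar A/\beta$. Integrating from infinity yields

$$
Y=\frac{2C}\pi-\frac{i(1-2i\epsilon)S}{\pi\beta}+O(\beta^{-2}).
$$

With $h=r\sin2\beta-\cos\phi\cos2\beta$, Eq. (D1) becomes

$$
w_1\big|_{\xi=0}=\frac{2r}{S\beta^2}\Big\{C(r+2i\beta\sin\phi)-(1-2i\epsilon)(h+iSe^{i\phi})\Big\}+O(\beta^{-3}). \tag{D2}
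$$

**General motion.** At large amplitude, light enters the cavity in short kicks as the mirror crosses the resonance [14]. Successive kicks interfere, as in Stückelberg interferometry [15]. We need this picture with an error bound.

Let $b=\mathrm{Re}\,\beta$. The periodic field is

$$
u(s)=e^{ib\sin s}\int_{-\infty}^sp(t)\,e^{-ib\sin t}dt,
$$

$$
p(t)=f(t)\exp\Big[-\epsilon(s-t)+i\int_t^s\xi+i(\beta-b)(\sin s-\sin t)\Big].
$$

For $t\le s+\pi$, both $p$ and $p'$ are $O(e^{-\epsilon(s-t)/2})$. Divide the axis into intervals of length $\pi$ centered at the stationary points $t_j=\pi/2+j\pi$. The following errors carry the summable weight $e^{-\epsilon(s-t_j)/2}$.

- The difference $p(t)-p(t_j)$ contributes $O(1/b)$ from $|t-t_j|<b^{-1/2}$. On the rest of the interval, integration by parts gives $O(b^{-1}\ln b)$, because $[p(t)-p(t_j)]/\cos t$ is bounded and has derivative $O(1/|t-t_j|)$.
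- On a complete interval, $p(t_j)$ multiplies the stationary-phase integral $\sqrt{2\pi/b}\,e^{-i(b-\pi/4)\sin t_j}+O(1/b)$.
- On the interval cut at $s$, this integral takes the same value if $s>t_j$ and is zero if $s<t_j$, up to $O(\min\{b^{-1/2},(b|s-t_j|)^{-1}\})$. The integral of that error over $s$ is $O(b^{-1}\ln b)$.

The same estimates hold for $\bar u$. Let $u^{\rm k}$ be the sum of the stationary contributions, and $I^{\rm k}=|u^{\rm k}|^2$. Then, uniformly on the domain,

$$
\|u\|_\infty+\|\bar u\|_\infty=O(b^{-1/2}),\qquad\|I-I^{\rm k}\|_{L^1}=O(b^{-3/2}\ln b). \tag{D3}
$$

Replacing $\sqrt{2\pi/b}$ by $\sqrt{2\pi/\beta}$ preserves these bounds and makes $I^{\rm k}$ holomorphic. The bounds also hold for real $\xi$ in any fixed bounded set, since $e^{i\int\xi}$ then has unit modulus.

The kicks at $s=\mp\pi/2$ are

$$
k_\pm=\sqrt{2\pi/\beta}\;e^{\mp i\pi/4}\,(1\pm ire^{-i\phi}).
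$$

Put $q=e^{-\pi\epsilon}$, and let $\eta_\pm$ be the integral of $\xi$ over the half period where $\pm\cos s>0$. Thus $\eta_++\eta_-=2\pi x_0$. Summing the geometric series gives the fields just after the kicks:

$$
U_\pm=\frac{k_\pm+qe^{i(\mp2\beta+\eta_\mp)}k_\mp}{1-q^2e^{2\pi ix_0}} .
$$

Between kicks, $I^{\rm k}$ decays at the rate $2\epsilon$. Consequently,

$$
w_1^{\rm k}=\frac{i(1+q^2)}{2\pi}\big(|U_+|^2-|U_-|^2\big),\qquad\langle I^{\rm k}\rangle=\frac{1-q^2}{4\pi\epsilon}\big(|U_+|^2+|U_-|^2\big).
$$

Define $\zeta=(1-r^2+2ir\cos\phi)e^{2i\beta}$, so that $k_+\bar k_-e^{2i\beta}=-2\pi i\zeta/\beta$. Expansion in $\eta_\pm$ gives

$$
w_1^{\rm k}-w_1^{\rm k}\big|_{\xi=0}=-\frac{2\pi iC}{S^2\beta}\,x_0\,\mathrm{Re}\,\zeta+O\big(\|\xi\|_\infty^2/b\big), \tag{D4}
$$

$$
\langle I^{\rm k}\rangle=\frac{C\rho^2+\mathrm{Im}\,\zeta}{\epsilon S\beta}+O\big(\|\xi\|_\infty/b\big). \tag{D5}
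$$

**Elimination of $\xi$.** By Eq. (D3), the right side of Eq. (A1) is a holomorphic map of size $O(1/b)$. Cauchy's estimate makes it a contraction on $\|\xi\|_\infty\le\epsilon/4$. It has a unique fixed point $\xi(\beta,\phi)=O(1/b)$, which is holomorphic and is real for real arguments.

This fixed point accounts for every locked orbit of large amplitude. Indeed, any periodic field satisfies $|u|\le(1+r)/\epsilon$, so Eq. (A1) bounds $\xi$ independently of $\beta$. Equation (D3) for bounded real $\xi$, followed by Eq. (A1), then gives $\xi=O(1/\beta)$.

The difference $w_1-w_1^{\rm k}$ is holomorphic in $\xi$ and is $O(b^{-3/2}\ln b)$ on a ball of fixed radius. By Schwarz's lemma, it changes by only $O(b^{-5/2}\ln b)$ between $0$ and $\xi(\beta,\phi)$. We may therefore add the correction (D4) to Eq. (D2). Using $x_0=\mu\langle I\rangle/(1+\nu)$ and Eq. (D5), we obtain

$$
w_1=\frac{2r}{S\beta^2}\Big\{C\big[r+2i(\beta\sin\phi-m)\big]-(1-2i\epsilon)(h+iSe^{i\phi})+O(b^{-1/2}\ln b)\Big\}, \tag{D6}
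$$

$$
m=\frac{\pi\mu\,(C\rho^2+\mathrm{Im}\,\zeta)\,\mathrm{Re}\,\zeta}{2r\epsilon S^2(1+\nu)} .
$$

The remainder is holomorphic in $\beta$ and $\phi$. For real arguments, its first derivatives therefore obey the same bound.

## Appendix E: Positions and stability of high levels

**Positions.** Insert Eq. (D6) into Eq. (A2). Then $V=2\mu r\Phi/[(1-2i\epsilon)S\beta^2]$, where

$$
\Phi=(1-2i\epsilon)\Big[h+iSe^{i\phi}-\frac{(\Gamma-i\nu)S\beta^3}{4\mu r}\Big]-C\big[r+2i(\beta\sin\phi-m)\big]+O\!\left(\frac{\ln\beta}{\sqrt\beta}\right). \tag{E1}
$$

The function $m$ is real and bounded, with bounded derivatives. The imaginary and real parts of $\Phi=0$ are Eqs. (7) and (8). In particular, $m$ drops out of the real part, which is why the power does not shift the undamped high levels. This proves Result 2(a).

Now let $n$ be large and $(\Gamma+|\nu|)n^2$ small. By Eq. (7), all orbits in the cell lie on the arc $|\sin\phi|\le\frac12$, $\sigma\cos\phi>0$. The function $\mathrm{Im}\,\Phi$ has opposite signs at the ends of this arc, and

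$$
\partial_\phi\mathrm{Im}\,\Phi=-2C\beta\cos\phi+O(1),\qquad\partial_\beta\mathrm{Im}\,\Phi=O(1).
$$

Its zero set is therefore a single curve $\phi(\beta)$, with $e^{i\phi}=\sigma+o(1)$ and $d\phi/d\beta=O(1/\beta)$. Along that curve,

$$
\mathrm{Re}\,\Phi=-\sigma\rho\cos(2\beta+\sigma\alpha)-K+o(1),
$$

where the derivative of the remainder is also $o(1)$. This function has no zero when $|K|\ge\rho+\delta$. It has exactly the two simple zeros (9) when $|K|\le\rho-\delta$. This proves Result 2(b).

**Stability.** Write a first-harmonic perturbation as $\mathrm{Re}[(\delta\beta+i\beta\,\delta\phi)e^{is}]$, so that $\mathcal J$ acts as multiplication by $i$ on the bracketed amplitude. The first harmonic of $L_0x-\mu I$ is $\mathrm{Re}(-2iVe^{is})$. Its derivative after elimination of $\xi$ is $Z(0)$. Hence, at a locked orbit,

$$
\tfrac12\mathcal JZ(0)=M,
$$

where the real matrix $M$ has columns $\partial_\beta V$ and $\beta^{-1}\partial_\phi V$, split into real and imaginary parts.

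By Eq. (D3), $\|H_\lambda\|=O(1/\beta)$. Equation (B2) then confines all exponents with $\mathrm{Re}\,\lambda\ge0$ to $|\lambda|=O(1/\beta)$. The second term of Eq. (B3) is holomorphic and $O(1/\beta)$ on a fixed disk around $\lambda=0$. For $|\lambda|=O(1/\beta)$, it follows that

$$
\tfrac12\mathcal JZ(\lambda)=M-\lambda\,[1+O(1/\beta)]. \tag{E2}
$$

Differentiating Eq. (E1) gives

$$
\partial_\beta\Phi=(1-2i\epsilon)h_\beta+2iCm_\beta+o(1),\qquad\beta^{-1}\partial_\phi\Phi=-2i\sigma C+o(1),
$$

where the subscript denotes a derivative. With $\Lambda=2C/(1+4\epsilon^2)$, this yields

$$
M=\frac{2\mu r}{S\beta^2}\big[M_0+o(1)\big],\qquad
M_0=\begin{pmatrix}h_\beta-2\epsilon\Lambda m_\beta&2\epsilon\sigma\Lambda\\ \Lambda m_\beta&-\sigma\Lambda\end{pmatrix}. \tag{E3}
$$

By Eq. (E2), the small exponents are thus $O(\beta^{-2})$. Rouché's theorem, applied in the variable $\beta^2\lambda$, shows that they equal the two eigenvalues of $M$ up to $o(\beta^{-2})$.

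At the orbits $\beta^\pm_{\sigma,n}$ we have $h_\beta=\mp2\sigma R+o(1)$. Therefore

$$
\det M_0=-\sigma\Lambda h_\beta=\pm2\Lambda R+o(1).
$$

Since $R$ is bounded away from zero, the lower orbit is unstable.

At the upper orbit, $\zeta=\rho^2e^{i\Psi}+o(1)$ with $\Psi=2\beta+2\sigma\alpha$. Equation (9) gives $\sin\Psi=-\chi+o(1)$. Hence

$$
m_\beta=\frac{\pi\mu\rho^4}{r\epsilon S^2}\left(1+C\chi-2\chi^2\right)+o(1),\qquad
\mathrm{tr}\,M=-\frac{2|\mu|r\Lambda}{S\beta^2}\,\big[T+o(1)\big].
$$

The entries of $M_0$ are bounded, and its determinant is positive and bounded away from zero. Both small exponents therefore have negative real parts when $T\ge\delta$, and positive real parts when $T\le-\delta$. This proves Result 3. ∎
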